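\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathabx,hyperref}
\usepackage[margin=1.2in]{geometry}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{org}{Organization}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Dc}{D^{\mathrm{c}}}
\newcommand{\Dcc}{D^{\mathrm{cc}}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\gr}{\operatorname{gr}}
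\newcommand{\Cone}{\operatorname{Cone}}

\title{The monopole triangle over integers via reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Qiu--Ye's surgery exact triangle over $\Z$, for all four versions of monopole Floer homology. The null-homotopies come from reflections in $(-1)$-spheres. The map in the triangle detection lemma is inverted by differentiating a local system, so that no pentagon of metrics and no wall-crossing computation is needed.
\end{abstract}
\maketitle

\section{Introduction}
Three Dehn fillings of a knot complement whose slopes meet pairwise once have Floer homology groups that fit into an exact triangle. Floer \cite{Floer} found this in instanton theory, and Kronheimer--Mrowka--Ozsv\'ath--Szab\'o \cite{KMOS} proved it for monopole Floer homology over $\Z/2$. The restriction on coefficients comes from a $(-1)$-sphere in the union of two consecutive surgery cobordisms. The spin$^c$ structures on this union contribute to the composite map in equal pairs, which cancel only in characteristic two.

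One therefore has to insert signs. Lin--Ruberman--Saveliev \cite{LRS} attached a sign to each spin$^c$ structure and obtained a triangle over $\Q$. Freeman \cite{Freeman} used a local system with fiber $\Z[\sqrt{-1}]$. Qiu--Ye \cite{QY} reached $\Z$ by building a local system from framed $1$-cycles and afterwards removing it from the three groups; see \cite{AM} for a Heegaard Floer counterpart. Freeman and Qiu--Ye keep the plan of \cite{KMOS}. They stretch the triple composite cobordism along five hypersurfaces, obtain a pentagon of metrics, and evaluate an edge on which the cobordism has an additional end $S^1\times S^2$. In \cite{QY} this takes a reduction to the unknot and a signed wall-crossing count for three types of spin$^c$ structures.

In this paper, we replace that plan by three observations. First, the reflection in a $(-1)$-sphere exchanges the members of each pair of spin$^c$ structures, so a path from a metric to its pull-back gives the required null-homotopy. Second, the triple composite contains two such spheres, and the map $L$ that has to be inverted is the difference of their null-homotopies. This difference is independent of the metric, so it factors through an operator $\xi$ on the Floer homology of $Y\#(S^1\times S^2)$. Third, there is no need to count the solutions that define $\xi$. Differentiating a local system shows that the anticommutator of $\xi$ with the action of $S^1\times\pt$ is a unit of $\Z[[U]]$, and this suffices to invert $L$.

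To state the result, let $HM$ be one of the groups $\widehat{HM}_\bullet$, $\widecheck{HM}_\bullet$, $\overline{HM}_\bullet$ of \cite{KM} or the group $\widetilde{HM}_\bullet$ of \cite{Bloom}, with integer coefficients.

\begin{definition}
Let $M$ be a compact connected oriented $3$-manifold with torus boundary, and let $\gamma_i\subset\partial M$, $i\in\Z/3$, be oriented simple closed curves with $\gamma_i\cdot\gamma_{i+1}=-1$. The Dehn fillings $Y_i$ along $\gamma_i$ form a \emph{surgery triad}. The \emph{surgery cobordism} $W_i:Y_i\to Y_{i+1}$ consists of a $2$-handle attached along the core $K_i$ of the filling, with framing $\gamma_{i+1}$. Its core and cocore disks $\Dc_i$ and $\Dcc_i$ have boundaries $-K_i$ and $K_{i+1}$.
\end{definition}

The $\gamma_i$ are the three nonzero classes of $H_1(\partial M;\Z/2)$, so one of them dies in $H_1(M;\Z/2)$. Rotate the indices so that it is $\gamma_2$. As $K_1$ is isotopic to $\gamma_2$ in $Y_1$, there are a smooth $2$-chain $F$ and a $1$-cycle $\eta$ in $Y_1$ with $\partial F=K_1-2\eta$. Put
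\begin{equation}\label{eq:nu}
\nu_0=\Dcc_0-F,\qquad \nu_1=\Dc_1+F,\qquad \nu_2=\emptyset.
\end{equation}
Each $\nu_i$ defines a morphism $\Gamma_{\nu_i}$ between constant local systems; see \S\ref{subsec:signs}.

\begin{theorem}[{\cite[Theorem 1.2 and Corollary 4.3]{QY}}]\label{thm:main}
For every surgery triad and each of the four versions of $HM$, the following triangle is exact over $\Z$.
\[\xymatrix{
HM(Y_0)\ar[rr]^{HM(W_0;\Gamma_{\nu_0})}&& HM(Y_1)\ar[dl]^{\quad HM(W_1;\Gamma_{\nu_1})}\\
&HM(Y_2)\ar[lu]^{HM(W_2;\Gamma_{\nu_2})\quad}&}\]
\end{theorem}

\begin{remark}
We use the general theory of \cite{KM}, with one- and two-parameter families of metrics on cobordisms with two ends, and two gluing formulas in homology that are proved in \S\ref{subsec:gluing}. No exact triangle is assumed, and no result of \cite{QY} is used. We do not revisit the link spectral sequences that are also constructed there.
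\end{remark}

\begin{remark}
The chains \eqref{eq:nu} are those of Qiu--Ye, and the resulting signs go back to \cite{LRS}. The use of the triangle detection lemma and the topology of the triple composite come from \cite{KMOS}. The operator $\xi$ is modeled on Ruberman's invariants of diffeomorphisms \cite{Rub98,Rub01}, whose main examples are products of two reflections. A first-order deformation of a local system also appears in a test for exactness in Heegaard Floer theory \cite[\S3.1]{Tangle}.
\end{remark}

\begin{org}
In \S\ref{sec:maps}, we collect the properties of cobordism maps that we need. In \S\ref{sec:triangle}, we construct the null-homotopies, invert $L$, and prove Theorem \ref{thm:main}. Until \S\ref{subsec:proof}, the symbol $HM$ stands for one of the first three versions and $CM$ for its completed chain complex.
\end{org}

\section{Local systems and cobordism maps}\label{sec:maps}

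\subsection{Kronheimer--Mrowka's construction}
All manifolds are connected and oriented, and cobordisms carry homology orientations. The group $HM(Y)$ is a mod $2$ graded $\Z[[U]]$-module, on which each $\zeta\in H_1(Y;\Z)$ acts by a $U$-equivariant operator $\mu_\zeta$ with $\mu_\zeta^2=0$. Cobordism maps commute with $U$. Up to sign, they intertwine the actions of classes that are homologous in the cobordism \cite[\S3.4, \S23.2]{KM}. The adjunction inequality \cite[\S40.1]{KM}, applied to a sphere $S\subset Y$ with a trivial handle added, gives
\begin{equation}\label{eq:adj}
HM(Y,\fs)=0\quad\text{if }\langle c_1(\fs),S\rangle\neq0.
\end{equation}

We recall how $\mu_\zeta$ arises from a local system. Fix a reference connection $B_0$ in each spin$^c$ structure. Then $\theta=\frac{i}{4\pi}\int_\zeta(B^t-B_0^t)$ is a function from the configuration space to $\R/\Z$. Lift its value at each critical point to $\R$. A trajectory from $\fa$ to $\fb$ with connection $A$ has a winding number
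\begin{equation}\label{eq:n}
n(A)=\frac{i}{4\pi}\int_{\R\times\zeta}F_{A^t}+\theta(\fa)-\theta(\fb)\in\Z.
\end{equation}
Let $\Lambda=\Z[u]/(u-1)^2$. Counting trajectories with the factor $u^n$ gives the differential $\partial_\zeta$ on $CM(Y)\otimes\Lambda$ of a local system \cite[\S22.6]{KM}. The operator $\mu_\zeta$ evaluates the cohomology class of $\theta$ on trajectories, which means counting them with the factor $n$. So at the chain level
\begin{equation}\label{eq:derivative}
\partial_\zeta=\partial+(u-1)\mu_\zeta .
\end{equation}

Now let $W$ be a cobordism. By \emph{data} $g$ on $W$ we mean a regular choice of metric and perturbation that extends fixed choices on the boundary. We allow data that are \emph{broken} along one or two disjoint connected hypersurfaces separating the ends, and write them as $g_1|g_2$ or $g_1|g_2|g_3$. A \emph{weight} is a function $w$ from the spin$^c$ structures on $W$ to $\Z$. Counting solutions with the factor $w$ gives a chain map $m_g(w)$, which induces $\sum_\fs w(\fs)HM(W,\fs)$. For broken data, $m_g(w)$ is the composite of the chain maps of the pieces, in which every broken solution is weighted according to the spin$^c$ structure that it determines on $W$. The same notation applies to weights $wu^n$ with values in $\Lambda$, when $u^n$ is a morphism of local systems as in \cite[\S23.3]{KM}.

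We write $h\equiv h'$ if $h-h'=\partial G-G\partial$ for some operator $G$. The next proposition summarizes the standard formalism of families of metrics.

\begin{proposition}\label{prop:family}
Any two data $g,g'$ on $W$ determine an operator $h_{g,g'}(w)$, linear in $w$ and well defined up to $\equiv$, with the following properties.
\begin{enumerate}
\item $\partial h_{g,g'}+h_{g,g'}\partial=m_{g'}-m_g$ and $h_{g,g'}+h_{g',g''}\equiv h_{g,g''}$.
\item Suppose $W$ is a composite of two cobordisms and $w=w_1w_2$ is a product of weights on them. Then $m_{g_1|g_2}(w)=m_{g_2}(w_2)\,m_{g_1}(w_1)$, and
\[
h_{g_1|g_2,\;g_1'|g_2}(w)\equiv m_{g_2}(w_2)\,h_{g_1,g_1'}(w_1),\qquad
h_{g_1|g_2,\;g_1|g_2'}(w)\equiv h_{g_2,g_2'}(w_2)\,m_{g_1}(w_1).
\]
\item Suppose $\rho$ is a diffeomorphism of $W$ that is the identity near $\partial W$ and preserves the homology orientation. Put $w^\rho(A)=w(\rho^*A)$. Then $m_{\rho^*g}(w)=m_g(w^\rho)$ and $h_{\rho^*g,\rho^*g'}(w)\equiv h_{g,g'}(w^\rho)$.
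\end{enumerate}
\end{proposition}

\begin{proof}
A generic family of data over an oriented interval or polygon $Q$, whose necks become infinite only along faces, defines an operator $m_Q$ with
\begin{equation}\label{eq:family}
\partial m_Q-(-1)^{\dim Q}m_Q\partial=m_{\partial Q}.
\end{equation}
A broken face contributes the composite of the operators of its pieces. For this formula, see \cite[proof of Proposition 25.3.8]{KM} for unbroken families, \cite[\S26.1]{KM} for one neck, and \cite[\S5.2]{KMOS} and \cite[\S4]{Bloom} for the strata with several necks. It holds separately for each spin$^c$ structure on $W$, and the sums over spin$^c$ structures converge in the completed complexes.

A second neck needs no new calculation of signs. Regard the neck lengths as the relative positions of the pieces on a line, and restore the overall translation. The parametrized moduli spaces then carry free $\R$-actions, and their orientations multiply under concatenation as those of trajectory spaces do. Their broken strata therefore have the boundary orientations of \cite[\S20.5]{KM}, and \eqref{eq:family} is the calculation of $\partial^2$ in \cite[\S22.1]{KM} with additional terms from the unbroken faces.

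Broken data are joined to unbroken data by shortening the necks one at a time, and the space of unbroken metrics and perturbations is contractible. This gives a path from $g$ to $g'$, and we let $h_{g,g'}$ be its operator. Formula \eqref{eq:family} for the path, for disks of unbroken data, and for the square $[0,\infty]^2$ of two neck lengths shows that $h_{g,g'}$ is well defined and gives (1). For (2), take the product of each segment of a path on one piece with the interval $[0,\infty]$ of lengths of the neck between the pieces. Part (3) follows by pulling back solutions.
\end{proof}

\subsection{Signs from $2$-chains}\label{subsec:signs}
Let $\nu$ be a smooth relative $2$-chain in $W$ whose boundary is divisible by $2$, so that it has a class in $H_2(W;\Z/2)$. Fix a spin$^c$ structure $\ft$ on $W$ and define a weight by
\[
\epsilon_\nu(\ft+x)=(-1)^{\langle x,\nu\rangle},\qquad x\in H^2(W;\Z).
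\]
Multiplication by $\epsilon_\nu$ is a $W$-morphism $\Gamma_\nu$ between the constant local systems $\Z$, and
\[
HM(W;\Gamma_\nu)=\sum_\fs\epsilon_\nu(\fs)\,HM(W,\fs).
\]
Up to an overall sign, $\epsilon_\nu$ depends only on the mod $2$ class of $\nu$. On a composite cobordism, $\epsilon_{\nu+\nu'}=\pm\epsilon_\nu\epsilon_{\nu'}$.

\begin{remark}
These are the maps of \cite{QY}. The factor used there is $(-1)^{(e+\mathcal T)/2}$, where $e$ is the relative Euler number of the determinant line over $\nu$ and $\mathcal T$ is independent of the spin$^c$ structure. With the boundary trivializations of \cite[\S4.2]{QY}, twisting by $x$ changes $e/2$ by $\langle x,\nu\rangle$ modulo $2$.
\end{remark}

\subsection{Two gluing formulas}\label{subsec:gluing}
Given $Y$, put $P=Y\#(S^1\times S^2)$, $S=\pt\times S^2$ and $\alpha=S^1\times\pt$. Consider the boundary connected sums
\[
X_a=(Y\times I)\,\natural\,(S^1\times B^3),\qquad X_b=(Y\times I)\,\natural\,(D^2\times S^2).
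\]
These are cobordisms from $Y$ to $P$. Let $a$ and $b$ be their maps on $HM$, with weight $1$.

\begin{proposition}\label{prop:gluing}
\leavevmode
\begin{enumerate}
\item Let $E$ be the exceptional sphere of $(Y\times I)\#\CPb$. The sum of the cobordism maps over the spin$^c$ structures with $\langle c_1(\fs),E\rangle=2k+1$ is $\pm U^{k(k+1)/2}$.
\item We have $b=\mu_\alpha\, a\,\sigma$, where $\sigma$ acts by a sign in each mod $2$ degree.
\end{enumerate}
\end{proposition}

For closed manifolds these are the blow-up formula \cite{FS} and the formula for surgery on a loop \cite{OS00,Qiu}. The proof is the usual neck-stretching argument; compare \cite[\S5]{KMOS} and \cite[\S8]{Bloom}.

\begin{proof}
Each identity compares two cobordisms $X\cup_RC$ with the same $X$ and different caps $C$. In (1), $R=S^3$, and the caps are the punctured $\CPb$ and the ball $B^4$ with the class $U^j$ inserted, where $j=k(k+1)/2$. In (2), $R=S^1\times S^2$, and the caps are $D^2\times S^2$ and $S^1\times B^3$ with the class $\alpha$ inserted; here we put $j=0$. By \eqref{eq:adj}, only the torsion spin$^c$ structure on $R$ matters. We insert a class by cutting down the moduli spaces with a condition on $C$. For $U^j$ we require $j$ generic sections of the base point line bundle to vanish, and for $\alpha$ we fix the holonomy around the core circle.

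Give $R$ its standard metric and a small perturbation. On $S^1\times S^2$, start from a Morse function with two critical points on the circle of flat connections. All critical points are then reducible \cite[\S22.7, \S36.1]{KM}. Normalize the grading so that the lowest boundary-stable point has degree $0$. Each negative degree contains at most one critical point, and that point is boundary-unstable. Let $\fc$ be the one of degree $-1-2j$. On $S^1\times S^2$ it lies over the minimum of the Morse function.

\emph{The caps.} We claim that for each cap the cut-down moduli space $\cM(C,\fc)$ has dimension $0$ and signed count $\pm1$. As $\fc$ is boundary-unstable, a solution consists of a solution of the abelian equation and a line of harmonic spinors with prescribed growth. The unperturbed abelian equation has exactly one solution, which is regular; on $S^1\times B^3$ this uses the holonomy condition. The Morse function only makes the holonomy follow its gradient flow along the end. If we place the maximum away from the given holonomy, there is again one solution, and it converges to the minimum. It persists under further small perturbations.

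The $L^2$ index of the Dirac operator is $(c_1^2+1)/8=-j$ on the punctured $\CPb$. It is $0$ on the other three caps, which have flat connections and metrics of positive scalar curvature. Allowing the growth prescribed by $\fc$ raises the complex index by $j+1$. By regularity, the lines of spinors form $\CP^j\setminus\CP^{j-1}$ for $B^4$, and a single point for the other caps. On $\CP^j$ the class $U^j$ evaluates to $\pm1$. This proves the claim. It follows that $\cM(C,\fc')$ has formal dimension $\gr(\fc)-\gr(\fc')$ for every $\fc'$.

\emph{The neck.} Give the neck along $R$ length $T\in[0,\infty]$, and consider the parametrized moduli spaces of dimension at most one. In a limit with $T\to\infty$, the piece on $C$ ends at a critical point of degree at most $\gr(\fc)<0$. Any trajectories on $R$ lower the degree further. So every critical point that occurs on $R$ is boundary-unstable. A trajectory between such points is not boundary-obstructed, and such a point at an incoming end of $X$ adds no obstruction \cite[\S24.4]{KM}. Hence a limit that contains a trajectory on $R$ has codimension at least two and does not occur.

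By the compactness and gluing theorems \cite[\S24.6, \S24.7, \S26.1]{KM}, the ends are therefore those of an ordinary path of data, with the products of zero-dimensional spaces
\[
\cM(C,\fc)\times\cM(\fa,\fc,X,\fb)
\]
as the fiber over $T=\infty$. Here $\fa$ and $\fb$ are the limits at the two original ends. The same holds for the reducible moduli spaces. Thus the map of $X\cup_RC$ is chain homotopic to the map that the usual matrices \cite[\S25.3]{KM} assemble from these products. Apart from orientations, this map does not depend on the cap.

Finally, the gluing of determinant lines is associative. So the sign of a point in the product is made of the signs of its two factors, an overall sign from the homology orientations, and the sign for moving the determinant line of $C$ past that of $\fa$. The last sign is trivial when $C$ has even index before cutting down. For $S^1\times B^3$ it is $(-1)^{\gr(\fa)}$. (Reducible counts involve $\overline{\gr}$ in place of $\gr$; the difference is absorbed by the signs in the definition of the map on $\widehat{CM}$ for a class of odd degree.) This gives (1) and (2).
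\end{proof}

\section{Triangle over integer coefficients}\label{sec:triangle}

\subsection{The first homotopy}
Let $E$ be an embedded oriented sphere of square $-1$ in the interior of a cobordism $W$. A tubular neighborhood of $E$ is a punctured $\CPb$. Isotope complex conjugation to be the identity near the puncture and extend it by the identity over $W$. This gives a \emph{reflection} $\rho$, with $\rho_*[E]=-[E]$. Since $\rho$ is supported in a neighborhood with boundary $S^3$, pairing with $E$ shows that
\begin{equation}\label{eq:reflection}
\rho^*\fs=\fs+\langle c_1(\fs),E\rangle\,\mathrm{PD}[E],\qquad
[\rho_*\Delta-\Delta]=2(\Delta\cdot E)[E]
\end{equation}
for every spin$^c$ structure $\fs$ and relative $2$-cycle $\Delta$. The reflection acts trivially on $H^1(W)$ and fixes a maximal positive subspace of the intersection form, so it preserves the homology orientation.

The number $\langle c_1(\fs),E\rangle$ is odd, and $\rho$ reverses its sign. In particular,
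\begin{equation}\label{eq:odd}
\epsilon_\nu^\rho=-\epsilon_\nu\quad\text{whenever $\nu\cdot E$ is odd.}
\end{equation}
Let $\chi_E$ be the weight that is $1$ if $\langle c_1(\fs),E\rangle>0$ and $0$ otherwise. Then $\chi_E^\rho=1-\chi_E$. Define
\[
H_E(g;w)=h_{\rho^*g,\,g}(w\chi_E).
\]

\begin{lemma}\label{lem:first}
For every weight $w$,
\begin{equation}\label{eq:first}
\partial H_E+H_E\partial=m_g\bigl(w\chi_E-w^\rho(1-\chi_E)\bigr).
\end{equation}
If $w^\rho=-w$, then $H_E$ is a null-homotopy of $m_g(w)$, and $H_E(g';w)-H_E(g;w)\equiv h_{g,g'}(w)$.
\end{lemma}

\begin{proof}
We use Proposition \ref{prop:family}(1) and (3). The left side of \eqref{eq:first} is $m_g(w\chi_E)-m_{\rho^*g}(w\chi_E)$, and $(w\chi_E)^\rho=w^\rho(1-\chi_E)$. If $w^\rho=-w$, the weight on the right side is $w$. In that case also
\[
H_E(g';w)-H_E(g;w)\equiv h_{g,g'}(w\chi_E)-h_{\rho^*g,\rho^*g'}(w\chi_E)\equiv h_{g,g'}(w).\qedhere
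\]
\end{proof}

Suppose now that $W$ contains two $(-1)$-spheres $E$ and $E'$, with chosen reflections that both send $w$ to $-w$. By Lemma \ref{lem:first}, the operator
\[
\xi(W;w)=H_E(g;w)-H_{E'}(g;w)
\]
anticommutes with $\partial$, and \emph{the map it induces on homology is independent of $g$}.

\subsection{A model computation}
Keep the notation $P$, $S$, $\alpha$ of \S\ref{subsec:gluing}. Let $Z$ be the blow-up of $P\times I$ at a point of $S\times\{1/2\}$. It contains two $(-1)$-spheres, the exceptional sphere $E$ and the proper transform $E'$ of $S\times\{1/2\}$. They satisfy $[E]+[E']=[S]$ and $E\cdot E'=1$. Put
\[
\epsilon(\fs)=(-1)^k\quad\text{when }\langle c_1(\fs),E\rangle=2k+1,
\]
so that $\epsilon=\pm\epsilon_E$. Choose any reflections $\rho$ and $\rho'$ in $E$ and $E'$. By \eqref{eq:odd}, both reverse $\epsilon$. Let $\xi$ be the endomorphism of $HM(P)$ induced by $\xi(Z;\epsilon)$. For $\zeta\in H_1(P;\Z)$, write $\zeta\cdot S$ for the intersection number of $\zeta\times I$ with $S$, and orient $\alpha$ so that $\alpha\cdot S=1$.

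\begin{proposition}\label{prop:model}
There is a unit $\Theta=\sum_{k\ge0}\pm(2k+1)\,U^{k(k+1)/2}$ of $\Z[[U]]$ such that, for all $\zeta\in H_1(P;\Z)$,
\[
\mu_\zeta\,\xi+\xi\,\mu_\zeta=(\zeta\cdot S)\,\Theta .
\]
\end{proposition}

\begin{proof}
Take $\Delta=\zeta\times I$ disjoint from the blown-up point, and put $d=\zeta\cdot S$. Then $\Delta\cdot E=0$ and $\Delta\cdot E'=d$. Away from $E$, every spin$^c$ structure on $Z$ is pulled back from $P$. So \eqref{eq:n} defines an integer $n(A)$ for connections on $Z$ as well, and $u^n$ is a morphism from the local system of $\zeta$ to itself. Write $e'=\langle c_1(\fs),E'\rangle$. By \eqref{eq:reflection},
\[
n(\rho^*A)=n(A),\qquad n(\rho'^*A)=n(A)+de'.
\]
The weight $w=\epsilon u^n$ therefore satisfies $w^\rho=-w$ and $w^{\rho'}=-wu^{de'}$.

Put $\Xi=H_E(g;w)-H_{E'}(g;w)$. Subtracting the two instances of \eqref{eq:first} and using $(u-1)^2=0$, we get
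\[
\partial_\zeta\Xi+\Xi\partial_\zeta
=m_g\bigl(w(1-u^{de'})(1-\chi_{E'})\bigr)
=(u-1)\,d\;m_g\bigl(\epsilon\max(0,-e')\bigr).
\]
Write $\Xi=\xi(Z;\epsilon)+(u-1)\Xi'$ and compare the coefficients of $u-1$ by means of \eqref{eq:derivative}. The term $\partial\Xi'+\Xi'\partial$ vanishes on homology, where we obtain
\[
\mu_\zeta\,\xi+\xi\,\mu_\zeta=d\sum_\fs\epsilon(\fs)\max(0,-e')\,HM(Z,\fs).
\]
By \eqref{eq:adj}, only the structures with $\langle c_1(\fs),S\rangle=0$ contribute. For these, $-e'=\langle c_1(\fs),E\rangle=2k+1$. Proposition \ref{prop:gluing}(1), applied to $P$, now identifies the sum with a series $\Theta$ of the stated form. Its constant term is $\pm1$, so it is a unit.
\end{proof}

\subsection{The triple composite}\label{subsec:triple}
Return to the surgery triad. The union $W_i\cup W_{i+1}$ contains the $(-1)$-sphere $E_i=\Dcc_i\cup\Dc_{i+1}$. The chains \eqref{eq:nu} satisfy
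\begin{equation}\label{eq:parity}
(\nu_i+\nu_{i+1})\cdot E_i=1\pmod 2\qquad\text{for all }i.
\end{equation}
Indeed, $\nu_0+\nu_1=E_0$. In the other two cases $F$ misses the sphere, and the only intersection point is $\Dc_1\cap\Dcc_1$ or $\Dc_0\cap\Dcc_0$. This is the only property of the $\nu_i$ that we will use.

Choose data $g_i$ on $W_i$, and reflections supported in thin neighborhoods of the $E_i$. Put
\[
f_i=m_{g_i}(\epsilon_{\nu_i}),\qquad
H_i=H_{E_i}(g_i|g_{i+1};\,\epsilon_{\nu_i}\epsilon_{\nu_{i+1}}).
\]
By \eqref{eq:parity}, \eqref{eq:odd} and Lemma \ref{lem:first},
\begin{equation}\label{eq:null}
\partial H_i+H_i\partial=f_{i+1}f_i .
\end{equation}

\begin{proposition}\label{prop:L}
The map $L_i=f_{i+2}H_i-H_{i+1}f_i$ induces an automorphism of $HM(Y_i)$.
\end{proposition}

\begin{proof}
Put $Y=Y_i$, $V=W_i\cup W_{i+1}\cup W_{i+2}$ and $\nu=\nu_i+\nu_{i+1}+\nu_{i+2}$. The cobordism $V$ contains $E_i$ and $E_{i+1}$, and $\nu$ has odd intersection with both. With the data $g_i|g_{i+1}|g_{i+2}$, Proposition \ref{prop:family}(2) gives
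\[
L_i\equiv\pm\,\xi(V;\epsilon_\nu).
\]
We compute the right side from another decomposition of $V$.

The two spheres meet transversely in one point. A regular neighborhood $N$ of their union is thus the blow-up of $D^2\times S^2$ at a point of $0\times S^2$, with $E_i$ the exceptional sphere and $E_{i+1}$ the proper transform. Replacing $N$ by $S^1\times B^3$ turns $V$ into the product $Y\times I$ \cite[\S5.2]{KMOS}. Join $N$ by a tube to a collar of the incoming end, and let $X_c:P\to Y$ be the closure of the rest of $V$. The part removed is $(Y\times I)\,\natural\,N$. As $0\times S^2$ is isotopic to $S$ in $X_b$, this part is $X_b\cup_PZ$, with $(E_i,E_{i+1})$ corresponding to $(E,E')$. Thus
\[
V=X_b\cup_PZ\cup_PX_c,\qquad Y\times I=X_a\cup_PX_c .
\]
We take the reflections thin enough to be supported in $Z$. Each sphere occurs in only two triple composites, so this can be arranged for all $i$ at once.

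The class $\nu'=\nu+[E_i]\in H_2(V;\Z/2)$ has zero intersection with both spheres. It is therefore represented away from $N$, and by general position in $X_c$. So, up to sign, $\epsilon_\nu$ is the product of the weights $1$, $\epsilon$ and $\epsilon_{\nu'}$ on the three pieces. Put $c=HM(X_c;\Gamma_{\nu'})$, and compute $\xi(V;\epsilon_\nu)$ with data broken along the two copies of $P$. Propositions \ref{prop:family}(2) and \ref{prop:gluing}(2) show that, on homology,
\[
L_i=\pm\,c\,\xi\,b=\pm\,c\,\xi\,\mu_\alpha\,a\,\sigma .
\]
It remains to invert $c\,\xi\,\mu_\alpha\,a$.

Let $\kappa\in H_1(Y;\Z)$ be the class of $\alpha$ in $X_a\cup_PX_c=Y\times I$. Regard it also as a class in the summand $Y$ of $P$, so that $\kappa\cdot S=0$. The product is obtained from $X_c$ by adding a $3$-handle, which does not change $H_1$. Hence both $\alpha$ and $\kappa$ on $P$ are homologous in $X_c$ to $\kappa$ on the outgoing end. Proposition \ref{prop:model} with $\zeta=\alpha$ gives
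\begin{equation}\label{eq:unipotent}
c\,\xi\,\mu_\alpha\,a=\Theta\,ca-c\,\mu_\alpha\,\xi\,a=\Theta\,ca\pm\mu_\kappa\,c\,\xi\,a .
\end{equation}
The map $ca=\pm HM(Y\times I;\Gamma_{\nu'})$ acts by a sign on each spin$^c$ summand, so $\Theta\,ca$ is invertible. The operator $\mu_\kappa$ commutes up to sign with $a$, $c$ and $\Theta$, and also with $\xi$ by Proposition \ref{prop:model} with $\zeta=\kappa$. Since $\mu_\kappa^2=0$, the map $(\Theta\,ca)^{-1}\mu_\kappa\,c\,\xi\,a$ has square zero. Therefore \eqref{eq:unipotent} is invertible.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}
We use the triangle detection lemma in the following form.

\begin{lemma}[{\cite[Lemma 4.2]{OS05}, \cite[Lemma 7.1]{KM11}}]\label{lem:detect}
Let $f_i:C_i\to C_{i+1}$, $i\in\Z/3$, be chain maps of complexes of abelian groups, and let $H_i$ satisfy \eqref{eq:null}. Suppose that every $f_{i+2}H_i-H_{i+1}f_i$ induces an isomorphism on homology. Then the $f_i$ induce an exact triangle, and each map
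\[
\phi_i=(-f_i,H_i):C_i\to\Cone(f_{i+1})
\]
induces an isomorphism on homology.
\end{lemma}

Here the cone has differential $(x,y)\mapsto(-\partial x,f_{i+1}x+\partial y)$. To pass to the anti-chain maps of \cite{KM11}, index the complexes by $\Z$ and multiply the differential of $C_i$ by $(-1)^i$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\widehat{HM}_\bullet$, $\widecheck{HM}_\bullet$ and $\overline{HM}_\bullet$, the theorem follows from \eqref{eq:null}, Proposition \ref{prop:L} and Lemma \ref{lem:detect}.

The complex $\widetilde{CM}$ is the cone of the chain map $U$ on $\widecheck{CM}$, defined with a base point. A cobordism with an arc joining the base points gives a triangular chain map between the cones. The homotopies $h_{g,g'}$ extend to triangular homotopies in the same way, and the diagonal entries are the original operators up to sign \cite[\S8]{Bloom}. Take a base point in the interior of $M$ and the product arcs, which are disjoint from the supports of the reflections. The proof of \eqref{eq:first} then applies unchanged. It gives triangular null-homotopies $\widetilde H_i$ of $\widetilde f_{i+1}\widetilde f_i$ with diagonal entries $\pm H_i$.

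The map
\[
\widetilde\phi_i=(-\widetilde f_i,\widetilde H_i):\widetilde{CM}(Y_i)\to\Cone(\widetilde f_{i+1})
\]
preserves the two-step filtrations that come from the cone of $U$. On the subcomplex and on the quotient it is, up to signs, the map $\phi_i$ for $\widecheck{CM}$. By Lemma \ref{lem:detect} and the five lemma, $\widetilde\phi_i$ induces an isomorphism on homology. Its projection to $\widetilde{CM}(Y_{i+1})$ is $-\widetilde f_i$. The long exact sequence of $\Cone(\widetilde f_{i+1})$ now shows that the image of $\widetilde f_i$ equals the kernel of $\widetilde f_{i+1}$ on homology. This holds for every $i$, so the triangle for $\widetilde{HM}_\bullet$ is exact.
\end{proof}

\end{document}
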